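\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand\K{\mathcal{K}}
\newcommand\U{\mathcal{U}}
\newcommand\G{\mathcal{G}}
\newcommand\cl{\mathtt{cl}}
\newcommand\spp{\textup{\texttt{min-degree-SPP}}}

\title{The Approximability of Sortation on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A facility in a parcel network needs one sort point for each destination to which it sorts. Van Dyk, Klause, Koenemann and Megow introduced the problem of minimizing the largest number of sort points at a facility, and left its approximability on trees open. We determine it up to a constant factor. We give a deterministic polynomial-time $O(\log\log n/\log\log\log n)$-approximation for all tree instances, and prove that an asymptotically better ratio would imply $\mathrm{P}=\mathrm{NP}$, even if all routes share a node. For stars, we replace the known factor of $2$ by a polynomial-time approximation scheme.
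\end{abstract}

\section{Introduction}

A parcel usually passes through several facilities on the way to its destination. At each one it is either sorted or left inside a container that was packed further upstream. A facility needs a separate \emph{sort point} for every place to which it sends containers. Since space for sort points is scarce, one wants to spread this work evenly over the network.

\textbf{The model.} We use the model of Van Dyk, Klause, Koenemann and Megow~\cite{VKKM}. The input is a digraph $D=(N,A)$ on $n$ nodes and a non-empty set $\K$ of commodities. Commodity $k$ follows a given dipath $P_k$ from $s_k$ to $t_k\ne s_k$. Write $\cl(\cdot)$ for transitive closure. A subgraph $H\subseteq\cl(D)$ is \emph{feasible} if $s_k$ reaches $t_k$ in $H\cap\cl(P_k)$ for every $k$. The min-degree sort point problem, \spp, asks for a feasible $H$ whose maximum out-degree $\Delta^+(H)$ is smallest. The optimum is denoted by $\Delta^*$.

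In a \emph{tree instance}, $D$ is an orientation of a tree. We then write $P[u,w]$ for the dipath from $u$ to $w$ in $D$, if there is one. Every $s_k,t_k$-dipath in $\cl(D)$ lies in $\cl(P_k)$, so feasibility only requires that $s_k$ reaches $t_k$ in $H$. A tree instance is a \emph{star instance} if the tree is a star, and a \emph{junction tree instance} if the paths $P_k$ have a common node. Logarithms are to base $2$, and for large $n$ we put
\[\lambda(n)=\frac{\log\log n}{\log\log\log n}.\]

\subsection{Our results}

Van Dyk et al.\ showed that an $\alpha$-approximation for junction tree instances would give an $\alpha\log n$-approximation for tree instances, and asked for a non-trivial value of $\alpha$. To our knowledge, none has been found since. We determine the best possible ratio for both classes, up to a constant factor. First, no constant ratio is achievable unless $\mathrm P=\mathrm{NP}$.

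\begin{restatable}{theorem}{hardness}\label{thm:hard}
There is a constant $\gamma>0$ such that it is NP-hard to distinguish junction tree instances with $\Delta^*\le2$ from those with $\Delta^*>\gamma\lambda(n)$.
\end{restatable}

The reduction is built around a gadget that is easy to serve if any one of several sets of sinks has been handled elsewhere, and expensive otherwise. We combine it with a robust PCP and the expectation threshold theorem of Park and Pham.

Our main algorithmic result matches this bound on every tree.

\begin{restatable}{theorem}{trees}\label{thm:trees}
Tree instances of \spp\ admit a deterministic polynomial-time $O(\lambda(n))$-approximation algorithm.
\end{restatable}

We cannot afford the factor $\log n$ lost by decomposing into junction trees. Instead, a fractional solution is used to split each route in two. The final parts of the routes form out-tree instances. The initial parts form a problem of placing labels in a rooted forest. We round the latter at $O(\lambda(n))$ depth scales, solving subproblems with $O(\log n)$ labels exactly. If the rounding fails, it returns a cutting plane.

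Finally, we improve the $2$-approximation for stars from~\cite{VKKM}. Star instances are NP-hard~\cite{VKKM} and $\Delta^*$ is an integer below $n$, so they have no fully polynomial scheme unless $\mathrm P=\mathrm{NP}$.

\begin{restatable}{theorem}{stars}\label{thm:stars}
For every $\varepsilon\in(0,1]$, star instances of \spp\ admit a $(1+\varepsilon)$-approximation in time $n^{O(1/\varepsilon^3)}$.
\end{restatable}

\subsection{Related work}

Besides the results above, Van Dyk et al.~\cite{VKKM} solve single-source tree instances exactly and out-tree instances within an additive error of one. Ganian, Hoang and Wietheger~\cite{GHW} study the parameterized complexity of the problem. They prove that deciding whether $\Delta^*\le2$ is NP-hard on out-trees. This excludes ratios below $3/2$, and is the strongest earlier inapproximability bound that we know of.

Our placement problem is a special case of multicut packing in trees, for which Rabani, Schulman and Swamy~\cite{RSS} obtain an $O(\log^2k)$-approximation, where $k$ is the number of multicuts. They also use randomized rounding to pack multiway cuts, a problem for which Barman and Chawla~\cite{BC} later obtained a constant ratio. Along a single root-to-leaf path, placement resembles a cup game. The random thresholds in our algorithm and the adversary in our gadget were suggested by that literature, in particular by Bender, Farach-Colton and Kuszmaul~\cite{BFK}.

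We use several other established ideas. The reduction encodes symbols by biased long codes, as in Dinur and Safra~\cite{DS}. Maintaining batches at geometric scales goes back to Bentley and Saxe~\cite{BS}, and the use of a rounding procedure as a separation oracle follows Carr et al.~\cite{CFLP}. The scheme for stars adapts rounding and branching techniques for the closest string problem~\cite{LMW,MS}.

\section{Hardness}

The following problem underlies both the reduction and the algorithm. Every node of a rooted forest counts as its own ancestor and descendant.

\begin{definition}[Placement]
A \emph{placement instance} consists of a rooted forest, a set of \emph{labels}, and a set of \emph{requests} $(v,\chi)$, where $v$ is a node and $\chi$ a label. A \emph{placement} puts a set of labels at each node, and its \emph{load} is the largest size of these sets. It \emph{serves} $(v,\chi)$ if it puts $\chi$ at an ancestor of $v$. It is \emph{complete} if it serves all requests.
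\end{definition}

\begin{lemma}\label{lem:embed}
A placement instance on a tree, whose complete placements have minimum load $\ell^*$, can be converted in polynomial time to a junction tree instance with $\ell^*\le\Delta^*\le\ell^*+1$.
\end{lemma}

\begin{proof}
Direct the tree towards its root. For each requested label $\chi$, add a node $t_\chi$ and an arc from the root to $t_\chi$. Each request $(v,\chi)$ becomes a commodity $(v,t_\chi)$. Given a complete placement, take all arcs of the tree, and the arc $ut_\chi$ whenever $\chi$ is placed at $u$. Conversely, given a feasible $H$, place $\chi$ at $u$ whenever $ut_\chi\in H$. The last arc of a $v,t_\chi$-dipath in $H$ shows that $(v,\chi)$ is served.
\end{proof}

\subsection{The gadget}

\begin{lemma}\label{lem:gadget}
Let $c,d,h$ be positive integers, $q=8c$ and $K=2^hq$. There is a placement instance $\Gamma_d$ on a tree, whose labels are partitioned into \emph{boxes} $B(i,Q)$ indexed by $i\in[d]$ and $q$-subsets $Q\subseteq[K]$, with the following properties.
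\begin{enumerate}
\item[(a)] For each $\sigma\in\{0,\dots,K\}^d$ with at most $d/(2c)$ zero entries, some placement of load $1$ serves all requests for labels outside $\bigcup\{B(i,Q):\sigma_i\in Q\}$.
\item[(b)] Every complete placement has load greater than $c$.
\item[(c)] There are $(dK^q)^{O(1)}$ labels, and $\Gamma_d$ can be built in time $2^{(dK^q)^{O(1)}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe a process that moves labels between bins while an opponent destroys $c$ labels per step. The tree will record all possible plays of the opponent.

\textbf{Bins.} A \emph{block of order $s$} is one of the $K/2^s$ consecutive intervals of length $2^s$ that partition $[K]$. A \emph{base type} is a $q$-subset of $[K]$. An \emph{inner type} is a union of $j$ blocks of order $s$, where $0\le s<h$ and $q<j\le2q$. Its size determines $s$ and $j$. Inner types have $qh$ different sizes, and the largest inner type is $[K]$. Deleting one of the $j$ blocks gives a type of the next smaller size. Indeed, for $j=q+1$ what remains is a base type if $s=0$, and a union of $2q$ blocks of order $s-1$ otherwise.

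There is a \emph{bin} $(i,Y)$ for each $i\in[d]$ and each type $Y$. The bins $(i,[K])$ are the \emph{top bins}. For each inner bin $(i,Y)$, fix $q$ of the $j$ blocks of $Y$, say $Z_1,\dots,Z_q$, and call the bins $(i,Y\setminus Z_1),\dots,(i,Y\setminus Z_q)$ its \emph{suppliers}. The number $\nu$ of inner bins satisfies $2\le\nu\le dhK^{2q}$.

Give each top bin weight $\omega=\nu$. For the other inner bins $X$, in order of decreasing size, put
\[\omega(X)=\Big\lceil\frac9q\sum_{X':\ X\text{ supplies }X'}\omega(X')\Big\rceil.\]
If the bins of one size have total weight $w$, those of the next smaller size have total weight at most $9w+\nu$. Hence the total weight $W$ of the inner bins is at most $10^{qh}d\nu=(dK^q)^{O(1)}$.

\textbf{The process.} Initially the inner bins are empty, and the base bin $(i,Q)$ holds a box $B(i,Q)$ of $4(c+1)W^2$ labels. Let $r=\lceil\log W\rceil$. After $k$ rounds, $0\le k\le r$, the \emph{target} of an inner bin $X$ is
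\[\tau_k(X)=2^{r-k}q\,\omega(X).\]
Its \emph{deficit} $\delta_k(X)\ge0$ is the number of labels by which it falls short of this target. For $k<r$, the next round runs as follows.
\begin{enumerate}
\item Each inner bin $X$ orders $\lceil\delta_k(X)/q\rceil$ labels from each of its suppliers. A bin that holds enough labels to meet all orders it receives reserves distinct labels for them. Any other bin refuses all orders.
\item Each inner bin $X$ in turn is given $\lceil\delta_k(X)/q\rceil$ \emph{steps}. In each step, one reserved label moves to $X$ from each supplier that did not refuse, and then the opponent names at most $c$ labels.
\item At the end of the round, all named labels are discarded from the bins.
\end{enumerate}
Since $\lceil\delta_k(X)/q\rceil\le2^{r-k}\omega(X)$, there are at most $2^{r+1}W\le4W^2$ steps in total. Each step accounts for at most $c+1$ labels of a given base bin, so base bins never refuse.

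By the choice of weights, an inner bin $X$ receives orders for at most $\tau_k(X)/9$ labels. If it refuses, then $\delta_k(X)>8\tau_k(X)/9$. So, writing $\delta_k$ for the total deficit, orders for at most $\delta_k/8$ labels are refused in this round. Moreover, the target of $X$ drops by $\tau_k(X)/2$, which covers all labels that $X$ gives away. Thus $\delta_{k+1}(X)$ is at most the number of labels refused to $X$ plus the number discarded from $X$. The round has at most $\delta_k/q+\nu$ steps, and therefore
\[\delta_{k+1}\le\delta_k/8+c(\delta_k/q+\nu)=\delta_k/4+c\nu.\]
As $\delta_0=2^rqW$, we get $\delta_r\le2^{-r}qW+4c\nu/3\le q+q\nu/6$. At the end, each top bin therefore holds at least $q\nu-\delta_r\ge2q/3\ge2c$ labels, none of which was ever named.

\textbf{The tree.} Fix all choices in the process deterministically. Take one node for each sequence of answers that the opponent can have given so far. The root is the empty sequence, and the children of a sequence are its extensions by one answer. A non-leaf node thus corresponds to the next step of the process. Replace each leaf by a \emph{final path} of $d$ nodes. The lowest node of this path requests $2c$ labels from each top bin of the finished play. This defines $\Gamma_d$, and (c) follows.

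For (b), take a placement of load at most $c$. Let the opponent always name the labels placed at the current node. This play leads to a final path whose $2cd$ requested labels are not placed above it. The path itself holds at most $cd$ labels, so the placement is not complete.

For (a), consider a node whose step moves labels to $(i,Y)$. If one of these labels comes from a supplier $(i,Y\setminus Z)$ with $\sigma_i\in Z$, place it at this node. The blocks are disjoint, so at most one label is placed. By induction, a label in a bin $(i,Y)$ with $\sigma_i\in Y$ either started in a box $B(i,Q)$ with $\sigma_i\in Q$, or has been placed earlier in the play. This handles the top bins with $\sigma_i\ne0$. The others contribute at most $2c\cdot d/(2c)=d$ requests, which we serve on the final path with one label per node.
\end{proof}

\subsection{The reduction}

We need two published results. A \emph{constraint system} of arity $\ell$ has a set $V$ of variables over an alphabet $\Sigma$ with $|\Sigma|\ge2$. Each constraint consists of a tuple $(w_1,\dots,w_\ell)$ of variables and a set of \emph{accepted} tuples in $\Sigma^\ell$. The system is \emph{regular} if all variables occur equally often. The \emph{agreement} of an assignment $\alpha$ with a constraint is the maximum, over accepted tuples $a$, of the fraction of indices $i$ with $\alpha(w_i)=a_i$. (An empty maximum is $0$.) The following is the PCP theorem of Moshkovitz and Raz, in the robust form of Dinur and Harsha after their regularization and alphabet reduction.

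\begin{theorem}[\cite{MR,DH}]\label{thm:pcp}
There is a constant $\beta$ with the following property. Given a 3-CNF formula of size $M$ and an integer $2\le s\le\log M$, one can construct, in time polynomial in $M$ and $2^{s^\beta}$, a regular constraint system with $\ell,|\Sigma|\le s^\beta$. If the formula is satisfiable, some assignment satisfies all constraints. Otherwise, every assignment has average agreement at most $1/s$ with the constraints.
\end{theorem}

A family $\U\subseteq2^\Sigma$ is \emph{$\rho$-small} if there is a family $\G$ with $\sum_{S\in\G}\rho^{|S|}\le1/2$ such that each member of $\U$ contains a member of $\G$. It is then also $\rho'$-small for every $\rho'<\rho$. Let $\mu_p$ be the distribution of a set that contains each element of $\Sigma$ independently with probability $p$.

\begin{theorem}[Park and Pham~\cite{PP}]\label{thm:pp}
There is a constant $C_0$ such that, for $|\Sigma|\ge2$, every upward closed family $\U\subseteq2^\Sigma$ with $\mu_p(\U)<1/2$ is $p/(C_0\log|\Sigma|)$-small.
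\end{theorem}

\begin{lemma}\label{lem:partition}
Let $0<\rho<1$, let $\U$ be $\rho$-small, and let $q,K$ be positive integers with $K\ge(q/\rho)^2$. There is a map $g:\Sigma\to\{0,\dots,K\}$ such that $|g^{-1}(0)|\le\rho^{-2q}$ and $g^{-1}(Q)\notin\U$ for every $q$-subset $Q\subseteq[K]$.
\end{lemma}

\begin{proof}
Take $\G$ as in the definition. Its members are non-empty, and at most $\rho^{-2q}$ of them have size at most $2q$. Pick one element from each of these and map it to $0$. Map all other elements independently and uniformly to $[K]$. Since $q/(K\rho)\le K^{-1/2}$, for fixed $Q$ we have
\[\Pr[g^{-1}(Q)\in\U]\le\sum_{S\in\G,\ |S|>2q}\rho^{|S|}\Big(\frac q{K\rho}\Big)^{|S|}\le\frac12K^{-q}.\]
A union bound over the at most $K^q$ sets $Q$ finishes the proof.
\end{proof}

\hardness*

\begin{proof}
Let a formula of sufficiently large size $M$ be given. For a small constant $\gamma'>0$, put
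\[c=\lfloor\gamma'\lambda(M)\rfloor,\qquad q=8c,\qquad b=16c,\qquad\rho=c^{-3},\qquad s=c^{50c}.\]
Let $K=2^hq$, with $h$ minimal subject to $K\ge(q/\rho)^2$. Apply Theorem~\ref{thm:pcp}, and let $m=c^{O(c)}$ bound the number of labels of $\Gamma_d$ for all $d\le\ell$.

\textbf{Construction.} The labels are the triples $(w,x,j)\in V\times[b]^\Sigma\times[2m]$. Let $\Lambda$ be their number. The tree begins with a path of $\Lambda/b$ nodes, called the \emph{trunk}. A \emph{test} consists of:
\begin{itemize}
\item a constraint on variables $(w_1,\dots,w_\ell)$ and a non-empty set $I\subseteq[\ell]$;
\item maps $g_i:\Sigma\to\{0,\dots,K\}$ for $i\in I$, such that every accepted tuple $a$ has $g_i(a_i)=0$ for at most $|I|/(2c)$ indices $i\in I$;
\item an injective renaming of the labels of $\Gamma_{|I|}$, whose index set we identify with $I$. Each label of $B(i,Q)$ must be sent to a triple $(w_i,x,j)$ in which $x$ equals $1$ on all of $g_i^{-1}(Q)$.
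\end{itemize}
For every test, attach a copy of $\Gamma_{|I|}$, with its labels renamed, below the lowest trunk node.

Each constraint has at most $2^\ell(K+1)^{\ell|\Sigma|}(2mb^{|\Sigma|})^m=2^{c^{O(c)}}$ tests. The whole construction thus takes time $M^{O(1)}2^{c^{O(c)}}$. Since $c^c\le(\log M)^{\gamma'}$, a small enough $\gamma'$ makes this polynomial and ensures $s\le\log M$. The instance obtained from Lemma~\ref{lem:embed} then has $\lambda(n)=O(c)$. It remains to show that the minimum load is at most $1$ if the formula is satisfiable, and exceeds $c$ otherwise.

\textbf{Satisfiable formulas.} Let $\alpha$ satisfy all constraints. Place the $\Lambda/b$ labels $(w,x,j)$ with $x_{\alpha(w)}=1$ on the trunk, one per node. For a given test, put $\sigma_i=g_i(\alpha(w_i))$. At most $|I|/(2c)$ of these entries are zero. If $\sigma_i\in Q$, all renamed labels of $B(i,Q)$ are on the trunk. Lemma~\ref{lem:gadget}(a) serves the remaining requests of this test with load $1$.

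\textbf{Unsatisfiable formulas.} Suppose there is a complete placement of load at most $c$. The trunk holds at most $\Lambda/16$ labels. Call a pair $(w,x)$ \emph{spent} if at least $m$ of its $2m$ labels are on the trunk. Call $w$ \emph{good} if fewer than half of its pairs are spent. At most $1/8$ of all pairs are spent, so at least $3/4$ of the variables are good.

For a good variable $w$, define the upward closed family
\[\U_w=\{S\subseteq\Sigma:\ (w,x)\text{ is spent for every }x\text{ that equals }1\text{ on }S\}.\]
For uniform $x$, the set $\{a:x_a=1\}$ has distribution $\mu_{1/b}$, and it lies in $\U_w$ only if $(w,x)$ is spent. Hence $\mu_{1/b}(\U_w)<1/2$. As $b\log|\Sigma|=O(c^2\log c)$ and $c$ is large, Theorem~\ref{thm:pp} shows that $\U_w$ is $\rho$-small. Take $g_w$ from Lemma~\ref{lem:partition} and put $L_w=g_w^{-1}(0)$, so that $|L_w|\le c^{48c}$. For the other variables put $L_w=\emptyset$.

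For a constraint $C$, let $f(C)$ be the maximum, over its accepted tuples $a$, of the fraction of indices with $a_i\in L_{w_i}$. Assign to each variable a uniform element of its list, or any symbol if the list is empty. The expected agreement with $C$ is at least $f(C)c^{-48c}$. By Theorem~\ref{thm:pcp}, the average of $f$ is therefore at most $c^{-2c}$. So fewer than half of the constraints have $f(C)>1/(4c)$. By regularity and Markov's inequality, at least half of the constraints have good variables in at least $\ell/2$ positions. Fix one such constraint with $f(C)\le1/(4c)$.

Let $I$ be its set of good positions, and put $g_i=g_{w_i}$. Every accepted tuple gives at most $\ell/(4c)\le|I|/(2c)$ zeros. For each $i\in I$ and each $Q$ we have $g_i^{-1}(Q)\notin\U_{w_i}$, so some unspent pair $(w_i,x)$ has $x$ equal to $1$ on $g_i^{-1}(Q)$. Each unspent pair has more than $m$ labels off the trunk. We can thus choose an injective renaming that avoids the trunk altogether. The copy of $\Gamma_{|I|}$ for this test must serve all of its own requests, contradicting Lemma~\ref{lem:gadget}(b).
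\end{proof}

\section{Linear programming lower bounds}\label{sec:lp}

Fix a tree instance and a positive integer target $T$. We may assume that $n$ is large, and we put
\[F=\lceil(\log\log n)^{1/3}\rceil\ge2,\qquad p=\frac1{2F}.\]
The incidence vector of a feasible subgraph $H$ with $\Delta^+(H)\le T$ satisfies the following system, which has a variable $x_{uw}\ge0$ for each arc of $\cl(D)$:
\begin{align}
\sum_wx_{uw}&\le T&&(u\in N),\label{eq:degree}\\
\sum_{u,w\in P_k:\ e\in P[u,w]}x_{uw}&\ge1&&(k\in\K,\ e\text{ an arc of }P_k).\label{eq:cross}
\end{align}
From a solution $x$ we now derive a placement instance, and from it further valid inequalities.

Root the underlying tree arbitrarily. An arc of $D$ is an \emph{up arc} if it points towards the root, and a \emph{down arc} otherwise. Every dipath consists of up arcs followed by down arcs. Its node nearest the root is its \emph{apex}. If a path of down arcs starts at $a$ and ends with the arc $e=vz$, put
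\[M(a,e)=\{uw\in\cl(D):\ u\in P[a,v],\ e\in P[u,w]\}.\]
We call $e$ \emph{thin for $a$} if $x(M(a,e))<p$. If $P[a,w]$ has only down arcs, let $z(a,w)$ be the head of the last arc on it that is thin for $a$, or $a$ if there is none. For a commodity $k$, let $a_k$ be the apex of $P_k$ and put $z_k=z(a_k,t_k)$. We will route $k$ through $z_k$.

\begin{definition}
The placement instance $\mathcal P(x)$ lives on the forest formed by $N$ and the up arcs, each of which leads from a child to its parent. Its labels are the pairs $(a,z)$ such that $P[a,z]$ is a non-trivial path of down arcs whose last arc $e_z$ is thin for $a$. It has a request $(s_k,(a_k,z_k))$ for each commodity with $z_k\ne a_k$.
\end{definition}

Keep $\mathcal P(x)$ and the map $z(\cdot,\cdot)$ fixed. For a label $\chi=(a,z)$ and any solution $x'$ of \eqref{eq:degree}--\eqref{eq:cross}, define
\[\eta_\chi(x')=x'(M(a,e_z)),\qquad
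y_{u\chi}(x')=\sum_{w:\ P[u,w]\text{ has apex }a,\ z(a,w)=z}x'_{uw}.\]
Let $Y_\chi(v;x')$ be the sum of $y_{u\chi}(x')$ over the ancestors $u$ of $v$ in $\mathcal P(x)$, and let $Y^-_\chi(v;x')$ be the sum over the proper ancestors.

\begin{lemma}\label{lem:fractional}
Every node $u$ has $\sum_\chi y_{u\chi}(x')\le T$, and every request $(s,\chi)$ has $\eta_\chi(x')+Y_\chi(s;x')\ge1$.
\end{lemma}

\begin{proof}
Each arc $uw$ contributes to $y_{u\chi}$ for at most one $\chi$, which gives the first claim. Let the request come from commodity $k$, with $\chi=(a,z)$, and consider an arc $uw$ in constraint~\eqref{eq:cross} for $k$ and $e_z$. If $u$ is at or after $a$ on $P_k$, then $uw\in M(a,e_z)$. Otherwise $u$ is an ancestor of $s_k$, the apex of $P[u,w]$ is $a$, and $w\in P[z,t_k]$. In that case $z(a,w)=z$, so $uw$ contributes to $Y_\chi(s_k;x')$.
\end{proof}

In a placement instance, call a set $S$ of labels \emph{servable at $v$} if the requests for $S$ in the subtree of $v$ can be served by a placement of load at most $T$ inside that subtree. Let $\kappa(v,B)$ be the largest size of a subset of $B$ that is servable at $v$.

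\begin{lemma}\label{lem:valid}
Let $x'$ be the incidence vector of a feasible $H$ with $\Delta^+(H)\le T$. For every node $v$ and every set $B$ of labels of $\mathcal P(x)$,
\begin{equation}\label{eq:cut}
\sum_{\chi\in B}\big(1-\eta_\chi(x')-Y^-_\chi(v;x')\big)\le\kappa(v,B).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ consist of the labels in $B$ with $\eta_\chi(x')=Y^-_\chi(v;x')=0$. By integrality, the left side is at most $|S|$. Place each $\chi\in S$ at the nodes $u$ in the subtree of $v$ with $y_{u\chi}(x')\ge1$. By Lemma~\ref{lem:fractional}, this shows that $S$ is servable at $v$.
\end{proof}

\begin{lemma}\label{lem:dp}
If $|B|=O(\log n)$, then a largest subset of $B$ that is servable at $v$, and a placement serving it, can be found in polynomial time.
\end{lemma}

\begin{proof}
A set $S$ is servable at $u$ if and only if some $S'\subseteq S$ with $|S'|\le T$ contains all labels of $S$ requested at $u$, and $S\setminus S'$ is servable at every child of $u$. Evaluating this recursion bottom-up requires $3^{|B|}$ pairs $(S,S')$ per node.
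\end{proof}

\section{An algorithm for placement}

In this section we are given a placement instance on $n$ nodes and rational numbers $y_{u\chi}\ge0$ with $\sum_\chi y_{u\chi}\le T$ for all $u$. The \emph{gain} of $\chi$ on a set of nodes is the sum of $y_{u\chi}$ over that set. As before, $Y_\chi(v)$ and $Y^-_\chi(v)$ are the gains on the ancestors and on the proper ancestors of $v$. We say that $\chi$ is \emph{fresh} at $v$ if $Y^-_\chi(v)<p$.

\begin{prop}\label{prop:round}
Suppose that $Y_\chi(s)\ge p$ for every request $(s,\chi)$. In deterministic polynomial time one can find either
\begin{enumerate}
\item[(i)] a complete placement of load $O(\lambda(n)T)$ that puts $\chi$ at $u$ only if $Y_\chi(u)>0$, or
\item[(ii)] a node $v$, a set $B$ of labels fresh at $v$, and the value $\kappa(v,B)$, with $\kappa(v,B)<(1-1/F)|B|$.
\end{enumerate}
\end{prop}

Think of depth as time, with the roots at depth $0$. A label that gains enough along a path will be placed on that path, but possibly after a delay. Requests that arrive during the delay are served by exact solutions for small batches of labels. We arrange that only $O(\lambda(n))$ of these solutions are in use at any node.

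\subsection{Thresholds and batches}

If $TF^2\le\log n$, let $J\ge1$ be the largest integer with $TF^{J+1}\le\log n$. Otherwise put $J=0$. In both cases $J\le3\lambda(n)$, $J\le F^3$ and $\log n<TF^{J+2}$. Given a threshold $\theta_\chi\in(0,p/4]$, we say that $\chi$ is \emph{triggered} at $v$ if $Y^-_\chi(v)<\theta_\chi\le Y_\chi(v)$.

\begin{lemma}\label{lem:threshold}
One can compute thresholds in polynomial time such that at most $12TF^{J+1}+\log n$ labels are triggered on each descending path of $F^J$ nodes.
\end{lemma}

\begin{proof}
Choose the thresholds independently and uniformly. The number $X_\Pi$ of labels triggered on such a path $\Pi$ is a sum of independent indicators, with mean at most $4TF^J/p=8TF^{J+1}$. There are at most $n$ such paths, so
\[\mathbb E\sum_\Pi2^{X_\Pi}\le n\,e^{8TF^{J+1}}\le n\,2^{12TF^{J+1}}.\]
Only the position of $\theta_\chi$ among the values $Y_\chi(v)$ matters, and $\mathbb E\,2^{X_\Pi}$ is a product over the labels. We can therefore fix the thresholds one by one without increasing the conditional expectation.
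\end{proof}

If $J=0$, place each label wherever it is triggered. This gives outcome (i) with load at most $13F^2T=O(\lambda(n)T)$. From now on let $J\ge1$.

Write $\lfloor d\rfloor_j$ for the largest multiple of $F^j$ not exceeding $d$. The \emph{rank} of a node is the largest $j\le J$ such that $F^j$ divides its depth. Put
\[\alpha_j=\frac p2+\frac p{4(J-j+1)}\quad(1\le j\le J),\qquad\text{so that}\qquad\frac p2<\alpha_1<\dots<\alpha_J=\frac{3p}4.\]
A node $v$ of depth $d$ and rank $j\ge1$ has a \emph{batch} $B(v)$. It consists of the labels that are fresh at $v$ and satisfy the following condition.
\begin{itemize}
\item If $j<J$: the label gains at least $\alpha_{j+1}-\alpha_j$ on the ancestors of $v$ with depth in $[\lfloor d\rfloor_{j+1},d)$.
\item If $j=J$: the label is triggered at an ancestor of $v$ with depth in $[d-F^J,d)$.
\end{itemize}

\begin{lemma}\label{lem:split}
Let $v$ have rank $j\ge1$. In polynomial time one can either reach outcome (ii), or partition $B(v)$ into sets $S_0(v),\dots,S_{j+11}(v)$ that are servable at $v$ and satisfy $|S_i(v)|\le TF^i$.
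\end{lemma}

\begin{proof}
We first show that $|B(v)|\le\min\{24\log n,\,TF^{j+11}\}$. For $j=J$, Lemma~\ref{lem:threshold} gives
\begin{equation}\label{eq:top}
|B(v)|\le13\log n\le13TF^{J+2}.
\end{equation}
For $j<J$, put $t=J-j$. The total gain on the relevant ancestors is at most $TF^{j+1}$, so
\[|B(v)|\le\frac{TF^{j+1}}{\alpha_{j+1}-\alpha_j}=8t(t+1)TF^{j+2}.\]
This is at most $8t(t+1)2^{1-t}\log n\le24\log n$. It is also at most $TF^{j+11}$, since $t(t+1)\le J^2\le F^6$.

Start with $B=B(v)$. For $i=j+11,\dots,1$, use Lemma~\ref{lem:dp} to find a largest subset $S_i(v)\subseteq B$ that is servable at $v$. If $|S_i(v)|<(1-1/F)|B|$, we have outcome (ii). Otherwise remove $S_i(v)$ from $B$, which leaves at most $TF^{i-1}$ labels. The final remainder $S_0(v)$ has at most $T$ labels, and is served by placing it at $v$.
\end{proof}

\subsection{Algorithm}

Assume that all batches have been partitioned. To \emph{spread} a set over $L$ levels from $v$, split it into $L$ parts as evenly as possible, and place part $t$ at all descendants of $v$ at distance $t$, for $0\le t<L$.

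A label $\chi$ \emph{expires} at $v$ if $Y^-_\chi(v)<p\le Y_\chi(v)$. In that case let $d$ be the depth of $v$, and let $\varphi_j$ be the gain of $\chi$ on the ancestors of $v$ with depth in $[\lfloor d\rfloor_j,d]$. If $\varphi_j\ge\alpha_j$ for some $j\in[J]$, take the smallest such $j$ and release at $v$ a \emph{job} for $\chi$, of \emph{class} $j$ and with \emph{deadline} $d+F^{j-1}-1$.

The algorithm outputs the union of the placements given by three rules.
\begin{enumerate}
\item[(R1)] For each $v$ of rank $j\ge1$ and each $i$, take the placement that serves $S_i(v)$ at $v$. Use it on the descendants of $v$ at distance less than $2F^{\min\{i,j\}}$.
\item[(R2)] For each $v$ of rank $j\ge1$ and each $i\le j$, spread $S_i(v)$ over $F^i$ levels from $v$. If $j=J$, also spread $B(v)$ over $F^J$ levels from $v$.
\item[(R3)] Process the forest top-down. Each node inherits a copy of the jobs left pending by its parent and adds the jobs released at it. It then completes the $6F^2T$ pending jobs with earliest deadlines, or all of them if there are fewer, by placing their labels.
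\end{enumerate}

\begin{lemma}\label{lem:deadline}
No job with deadline $e$ is left pending by a node of depth $e$.
\end{lemma}

\begin{proof}
Suppose that $u$ leaves such a job pending, and consider the path from the root to $u$. Let $b$ be minimal such that each of its nodes with depth in $[b,e]$ completes $6F^2T$ jobs of deadline at most $e$. Put $L=e-b+1\ge1$. By minimality, the node of depth $b$ inherits no job of deadline at most $e$. So more than $6F^2TL$ jobs on this path have both release depth and deadline in $[b,e]$.

These jobs have distinct labels, since a label expires at most once on the path. If one of them has class $j$ and release depth $d$, then $F^{j-1}\le L$, and so $\lfloor d\rfloor_j>b-FL$. Its label therefore gains at least $p/2$ on the depths in $(b-FL,e]$. The total gain there is at most $(F+1)LT$. Hence there are at most $4F(F+1)TL\le6F^2TL$ such jobs, a contradiction.
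\end{proof}

\begin{lemma}\label{lem:batch}
Let $v$ have rank $j\ge1$, let $\chi\in B(v)$, and let $(s,\chi)$ be a request at a descendant of $v$. If $j=J$, or if $s$ is at distance less than $2F^j$ from $v$, then the request is served.
\end{lemma}

\begin{proof}
Let $\chi\in S_i(v)$. If the distance is less than $2F^{\min\{i,j\}}$, then (R1) serves the request. Otherwise $i<j$ or $j=J$. In both cases (R2) spreads a set containing $\chi$ over $F^{\min\{i,j\}}$ levels from $v$, and thus places $\chi$ at an ancestor of $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
All steps take polynomial time. A label in $B(v)$, or with a job released at $v$, has $Y_\chi(v)>0$, and the rules place it only at descendants of $v$. It remains to check the load and completeness.

Fix a node $u$ and $t\in\{0,\dots,J\}$. At most two ancestors of $u$ at distance less than $2F^t$ have depth divisible by $F^t$. Each has at most $12$ sets with $\min\{i,j\}=t$. So (R1) has load at most $24(J+1)T$. In the same way, and by \eqref{eq:top}, (R2) has load at most $(J+1)T+13F^2T$. Together with (R3), the load is at most
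\[\big(25(J+1)+19F^2\big)T=O(\lambda(n)T).\]

Now let $(s,\chi)$ be a request. The label $\chi$ expires at an ancestor $v$ of $s$, of depth $d$ say, and it is fresh at all ancestors of $v$.

Suppose first that a job of class $j$ is released for $\chi$ at $v$. If the depth of $s$ is at least the deadline, Lemma~\ref{lem:deadline} shows that the request is served. Otherwise $j\ge2$, and the minimality of $j$ gives
\[\varphi_j-\varphi_{j-1}>\alpha_j-\alpha_{j-1}>0.\]
In particular $\lfloor d\rfloor_j<\lfloor d\rfloor_{j-1}$, so the ancestor $v'$ of depth $\lfloor d\rfloor_{j-1}$ has rank exactly $j-1$. The same inequality shows that $\chi\in B(v')$. The distance from $v'$ to $s$ is less than $2F^{j-1}$, so Lemma~\ref{lem:batch} applies.

If no job is released, then $\varphi_J<3p/4$. So $\chi$ gains more than $p/4$ on the ancestors of depth less than $\lfloor d\rfloor_J$, and it is triggered at one of them. The next node $v'$ of rank $J$ on the path is an ancestor of $v$. Hence $\chi\in B(v')$, and Lemma~\ref{lem:batch} applies again.
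\end{proof}

\section{Arbitrary trees}

We first treat stars, where only the choice made at the center matters. We then combine the previous two sections to handle all trees.

\subsection{Star instances}

\stars*

\begin{proof}
Let $v$ be the center, and try all targets $T\in[n]$. For a node $s$, let $A_s$ be the set of sinks other than $v$ of the commodities with source $s$. Call a leaf \emph{large} if it is a source with more than $T$ sinks. In a solution of out-degree at most $T$, every large leaf $s$ uses the arc $sv$. So the set $R^*$ of out-neighbors of $v$ in such a solution satisfies
\begin{equation}\label{eq:star}
A_v\subseteq R^*,\qquad|R^*|\le T,\qquad|A_s\setminus R^*|\le T-1\quad\text{for all large }s.
\end{equation}
Conversely, let $R\supseteq A_v$ be a set of out-neighbors of $v$ in $D$ that satisfies these inequalities up to an additive $\varepsilon T$. Join $v$ to $R$, each large $s$ to $\{v\}\cup(A_s\setminus R)$, and each other leaf to its sinks. This is feasible and has out-degree at most $(1+\varepsilon)T$. It suffices to find such an $R$ whenever $R^*$ exists.

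If $T\ge3\varepsilon^{-2}\ln(2n)$, solve the linear relaxation of \eqref{eq:star} and round its variables independently. Each of the at most $n$ cardinalities has mean at most $T$. By the Chernoff bound, it exceeds its mean by $\varepsilon T$ with probability at most $e^{-\varepsilon^2T/3}\le1/(2n)$. The method of pessimistic estimators~\cite{Rag} makes this deterministic.

For smaller $T$, note that \eqref{eq:star} forces $|A_s|<2T$ for all large $s$, and reject $T$ if this fails. Start with $R=A_v$. While some large $s$ has $|A_s\setminus R|>T-1+\varepsilon T$, branch over the subsets of $A_s\setminus R$ with more than $\varepsilon T$ elements, and add the chosen subset to $R$. Abandon a branch once $|R|>T$. If $R\subseteq R^*$, then $(A_s\cap R^*)\setminus R$ is one of the choices, so some branch succeeds. The search has depth at most $1+1/\varepsilon$ and at most $4^T$ choices per step. It therefore takes time $n^{O(1/\varepsilon^3)}$.
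\end{proof}

\subsection{Tree instances}

We return to the notation of Section~\ref{sec:lp}. A placement for $\mathcal P(x)$ will bring each commodity to $z_k$. The next lemma completes the routes. Its counting argument is a version of the witness set bound for out-trees in~\cite{VKKM}.

\begin{lemma}\label{lem:down}
Given a solution $x$ of \eqref{eq:degree}--\eqref{eq:cross}, one can find in polynomial time a subgraph $H_\downarrow\subseteq\cl(D)$ with $\Delta^+(H_\downarrow)\le2FT+2$ in which $z_k$ reaches $t_k$ for all $k\in\K$.
\end{lemma}

\begin{proof}
Let $E$ be the set of arcs on the paths $P[z_k,t_k]$. For $e=vw\in E$, choose a commodity $k(e)$ with $e\in P[z_{k(e)},t_{k(e)}]$ for which $z_{k(e)}$ is closest to $v$. Let $R_e$ be the node set of $P[z_{k(e)},v]$. We will assign each $e$ to a node $u(e)\in R_e$, using each node at most $2FT+2$ times, and put the arc $u(e)w$ into $H_\downarrow$. For every $k$ with $e\in P[z_k,t_k]$ we have $u(e)\in P[z_k,v]$. By induction along the path, $z_k$ then reaches all of $P[z_k,t_k]$.

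The assignment is a bipartite matching problem. By Hall's theorem, it suffices to show that each node set $W$ contains $R_e$ for at most $(2FT+2)|W|$ arcs $e\in E$. As each $R_e$ is connected, we may assume that $W$ induces a connected subtree. Fewer than $|W|$ of these arcs have their head in $W$. Call the others \emph{exits}.

Let $e$ be an exit and $k=k(e)$. Since $e$ comes after $z_k$ on $P_k$, we have $x(M(a_k,e))\ge p$. These sets are disjoint for distinct exits, because a path in a tree leaves $W$ at most once. Their arcs with tail in $W$ have total value at most $T|W|$.

An arc of $M(a_k,e)$ with tail outside $W$ starts strictly before $z_k$. It thus lies in $M(a_k,e_{z_k})$, where $z_k\in W$ and $e_{z_k}$ is thin for $a_k$. For fixed $z$ the sets $M(a,e_z)$ are nested, so the union of those for which $e_z$ is thin has value less than $p$. Arcs with tail outside $W$ therefore contribute at most $p|W|$. There are consequently at most $(T+p)|W|/p=(2FT+1)|W|$ exits, as required.
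\end{proof}

\trees*

\begin{proof}
Fix $T\in[n]$. Let $\mathcal Q$ be the polytope defined by non-negativity, \eqref{eq:degree}, \eqref{eq:cross}, and the inequalities \eqref{eq:cut} for all choices of $x$, $v$ and $B$. These are finitely many inequalities, with integer coefficients of polynomial magnitude. By Lemma~\ref{lem:valid}, $\mathcal Q\ne\emptyset$ if $T\ge\Delta^*$.

Run the ellipsoid method~\cite{GLS} on $\mathcal Q$. At a query point $x$, first check non-negativity, \eqref{eq:degree} and \eqref{eq:cross}. If they hold, apply Proposition~\ref{prop:round} to $\mathcal P(x)$ with the values $y_{u\chi}(x)$. Its hypotheses follow from Lemma~\ref{lem:fractional}, since every label has $\eta_\chi(x)<p\le1/4$.

In outcome (ii), all labels of $B$ are fresh at $v$, and so
\[\sum_{\chi\in B}\big(1-\eta_\chi(x)-Y^-_\chi(v;x)\big)\ge(1-2p)|B|=(1-1/F)|B|>\kappa(v,B).\]
We return this violated inequality to the ellipsoid method.

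In outcome (i) we stop. Let $H$ consist of the up arcs, the graph $H_\downarrow$ of Lemma~\ref{lem:down}, and an arc $uz$ whenever a label $\chi=(a,z)$ is placed at $u$. The last kind of arc lies in $\cl(D)$: as $Y_\chi(u;x)>0$, some ancestor of $u$ in $\mathcal P(x)$ reaches $z$ in $D$. Each node has at most one outgoing up arc, so $\Delta^+(H)=O(\lambda(n)T)$.

If $z_k=a_k$, then $s_k$ reaches $z_k$ by up arcs. Otherwise, up arcs lead from $s_k$ to a node that serves its request, and this node has an arc to $z_k$. From $z_k$ we reach $t_k$ in $H_\downarrow$. Hence $H$ is feasible.

After polynomially many queries, we have either found such an $H$ or shown that $\mathcal Q$ is empty. The smallest target for which a subgraph is found is therefore at most $\Delta^*$, and we return that subgraph.
\end{proof}

\section{Conclusion}

Unless $\mathrm P=\mathrm{NP}$, the best polynomial-time approximation ratio for \spp\ is $\Theta(\log\log n/\log\log\log n)$, both on trees and on junction trees. Stars admit an approximation scheme. The hard instances consist of an in-tree that feeds a single star, so the difficulty already arises when routes merge repeatedly and separate only on their last arc.

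Our algorithm for trees uses the ellipsoid method, and its running time is a polynomial of high degree. It would be useful to reach a comparable ratio with a fast combinatorial algorithm. The approximability of the problem on general digraphs also remains open.

\end{document}
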